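\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\cf}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Localization and demixing in multicomponent coagulation systems with injection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of the multicomponent Smoluchowski equation with a source, for kernels comparable to $|x|^{\gamma+p}|y|^{-p}$ when $|y|\le|x|$, where $|\gamma|<1$ and $\gamma+p<1$. We prove that localization of the mass along a ray is universal if and only if $\gamma+2p<1$. Below this threshold all solutions localize at an algebraic rate. At and above it, an arbitrarily small analytic and homogeneous perturbation of the kernel can keep the species demixed for all times. This occurs for the free molecular kernel of aerosol science. In the same regime we prove the conjectured growth law $t^{2/(1-\gamma)}$ for the cluster size, and above the threshold we justify the limiting coagulation--condensation equation. We also answer two questions on stationary solutions: they localize for all kernels satisfying a Ptolemy inequality, however anisotropic, and they are in general not unique.
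\end{abstract}

\tableofcontents

\section{Introduction}

Aerosol particles that form from vapours usually contain several chemical species, and their composition matters as much as their size \cite{Fried}. Suppose that monomers of $d$ types are supplied at constant rates and coagulate irreversibly. One would like to know whether all large particles end up with the composition of the supply, or whether populations of different composition can persist.

A cluster is described by a vector $x\in\R^d_+$ which lists the amount of each species. Its size is $|x|=\sum_jx_j$. The cluster distribution $f_t$ solves
\begin{equation}\label{eq:coag}
\partial_tf(x)=\frac12\int_{\{0<y<x\}}K(x-y,y)f(x-y)f(y)\,dy-f(x)\int K(x,y)f(y)\,dy+\eta(x),
\end{equation}
where $K$ is the coagulation kernel and $\eta$ is the source. We work with measures, so the discrete equation is included.

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{Loc} discovered that stationary solutions of \eqref{eq:coag} \emph{localize}: at large sizes they concentrate along the ray determined by $\eta$. They conjectured that localization is a fairly universal property of time-dependent solutions as well. They also asked whether it survives for strongly anisotropic kernels, and whether stationary solutions are unique. We address these three questions.

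Without a source, time-dependent localization was found for solvable kernels in \cite{KBN}, and it was proved for a general class in \cite{LocMass}, see also \cite{FP}. Particular gelling models are treated in \cite{HKS,FK}. With a source, we know of no earlier result on time-dependent localization for general kernels.

\subsection{Coagulation kernel assumptions}

Kernels are continuous, symmetric and non-negative. For the time-dependent problem we use the class of \cite{Loc},
\begin{equation}\label{eq:K}
c_1\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}\le K(x,y)\le c_2\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p},
\qquad \gamma<1,\quad\gamma+p<1,
\end{equation}
where $c_1>0$ and the last two conditions exclude gelation. Stationary solutions exist exactly when $\gamma+2p<1$ \cite{Stat,StatMulti}. This holds for the Brownian kernel, for which $\gamma=0$ and $p=\frac13$. It fails for the \emph{free molecular kernel}, which governs nanometre-sized particles:
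\begin{equation}\label{eq:fm}
K(x,y)=\bigl(V(x)^{1/3}+V(y)^{1/3}\bigr)^2\Bigl(\frac1{m(x)}+\frac1{m(y)}\Bigr)^{1/2}.
\end{equation}
Here the volume $V$ and the mass $m$ are linear forms with positive coefficients, and $\gamma=\frac16$, $p=\frac12$.

For $\gamma+2p\ge1$ the long-time behaviour has been understood only formally, even when $d=1$. According to \cite{KC,CFFV}, if $\gamma>-1$ the injected clusters should condense on clusters of size $t^{2/(1-\gamma)}$. A limit equation for the latter is proposed in \cite{CFFV}, where self-similar solutions of it are constructed. For $\gamma\le-1$ other scalings are predicted \cite{Anom}.

\subsection{Asymptotic localization and demixing}

Let $J=\int x\,\eta(dx)$ and $\theta_0=J/|J|$. The total mass grows like $|J|t$, and we say that a solution \emph{localizes} if
\begin{equation}\label{eq:loc}
\lim_{t\to\infty}\frac1t\int|x|\,\Bigl\Vert\frac{x}{|x|}-\theta_0\Bigr\Vert^2f_t(dx)=0 .
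\end{equation}
Our main result is that, for $|\gamma|<1$, this property holds throughout the class \eqref{eq:K} if and only if $\gamma+2p<1$.

The reason is as follows. If $\gamma+2p<1$, mass reaches the large sizes through a long cascade of collisions between comparable clusters, and every step averages the compositions. If $\gamma+2p\ge1$, the large clusters feed directly on the source. When they prefer monomers of their own majority type, they behave like nonlinear P\'olya urns \cite{HLS}. We show that this reinforcement can overcome the mixing caused by their mutual collisions. For our perturbations of \eqref{eq:fm}, localization does hold when $\eta=0$ \cite{LocMass}. It is therefore the source that destroys it.

\subsection{Main notations and structure}

Measures live on $X=\{x\in\R^d_+:|x|\ge1\}$, and $\norm\cdot$ is the Euclidean norm. The source $\eta\ne0$ is always a finite non-negative measure supported in $\{1\le|x|\le L\}$. We write
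\[
r=|x|,\quad\rho=|y|,\quad\theta=x/r,\quad\sigma=y/\rho,\quad u=\theta-\theta_0,\quad v=\sigma-\theta_0 .
\]
Note that $\int ru\,\eta=0$. We abbreviate $f_t(dx)f_t(dy)$ to $ff$, and set $M_k=\int r^kf_t$ and $\Delta\varphi=\varphi(x+y)-\varphi(x)-\varphi(y)$. We use the parameters
\[
\nu=\gamma+p,\qquad\mu=-p,\qquad\alpha=\frac{1-\gamma}2,\qquad\beta=\frac{1-\gamma-2p}2,\qquad s=s(t)=t^{1/\alpha}.
\]
Thus
\[
K\asymp r^\nu\rho^\mu\ \text{ for }\rho\le r,\qquad\nu=1-\alpha-\beta,\qquad\mu=\beta-\alpha ,
\]
and the threshold is $\beta=0$. Here $\asymp$ denotes two-sided bounds with positive constants. Constants $c,C$ may depend on $K$, $\eta$, $f_0$ and on fixed exponents, but not on time or on size cutoffs.

Section \ref{sec:def} defines the solutions and Section \ref{sec:main} states the results. Section \ref{sec:tools} contains the growth bounds. The regimes $\gamma+2p<1$ and $\gamma+2p\ge1$ are treated in Sections \ref{sec:local} and \ref{sec:nonlocal}, and stationary solutions in Section \ref{sec:stat}.

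\section{Classes of solutions}\label{sec:def}

\subsection{Time-dependent injection solutions}

\begin{definition}
An \emph{injection solution} is a family $(f_t)_{t\ge0}$ of non-negative measures on $X$ which is $C^1$ in time for each norm $\norm h_k=\int r^k|h|(dx)$, and which satisfies
\begin{equation}\label{eq:weak}
\frac d{dt}\int\varphi f=\frac12\iint K\,\Delta\varphi\,ff+\int\varphi\,\eta
\end{equation}
for all Borel functions $\varphi$ of polynomial growth.
\end{definition}

\begin{proposition}
Assume \eqref{eq:K}. Every $f_0\ge0$ on $X$ with finite moments of all orders is the initial value of a unique injection solution.
\end{proposition}

\begin{proof}
This is the standard argument of \cite{Norris}. On $X^2$ we have $K\le C(r+\rho)$. For the bounded kernels $\min(K,n)$, Picard iteration gives non-negative solutions. They satisfy $M_1=M_1(0)+|J|t$ and $\dot M_k\le C+CM_1M_k$ for $k\ge2$, uniformly in $n$. Let $f,f'$ be solutions for kernels $K',K''\le C(r+\rho)$. Testing with $r\operatorname{sgn}(f-f')$ gives
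\[
\frac d{dt}\norm{f-f'}_1\le C\norm{f+f'}_2\norm{f-f'}_1+\iint|K'-K''|(r+\rho)ff .
\]
This yields uniqueness and the convergence of the approximations in $\norm\cdot_1$. By interpolation they converge in every $\norm\cdot_k$, locally uniformly in time.
\end{proof}

\subsection{Stationary injection solutions}

Here we assume no bounds on $K$.

\begin{definition}
A \emph{stationary injection solution} is a non-negative Radon measure $f$ on $X$ with $\iint Kff<\infty$ for which the right side of \eqref{eq:weak} vanishes for all $\varphi\in C_c^1$.
\end{definition}

The identity then holds for all bounded Borel $\varphi$. Under \eqref{eq:K} with $\gamma+2p\ge0$, this is the definition of \cite{Loc}. We describe the collisions that carry mass through the scale $R$ by the \emph{flux measure}
\[
\Pi_R(dx,dy)=\frac R2K(x,y)E_R(r)E_R(\rho)f(dx)f(dy),\qquad E_R(r)=1-e^{-r/R}.
\]
Since $\Delta E_R=-E_R(r)E_R(\rho)$, its total mass is $R\int E_R\,\eta$, which tends to $|J|$ as $R\to\infty$.

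\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $|\gamma|<1$ and $\gamma+p<1$. All injection solutions localize, for all kernels satisfying \eqref{eq:K} and all sources, if and only if $\gamma+2p<1$.
\end{theorem}

This follows from the next two theorems. The first gives a rate, uniformly over times and scales.

\begin{theorem}\label{thm:loc}
Assume \eqref{eq:K} with $\gamma+2p<1$. For every injection solution there are $C,\kappa_*>0$ such that
\[
\frac{\int_{\{r\le R\}}r\norm{\theta-\theta_0}^2f_t(dx)}{\int_{\{r\le R\}}r\,f_t(dx)}\le C\min(t,R)^{-\kappa_*}
\qquad\text{for all }t\ge1,\ R\in[2L,\infty].
\]
\end{theorem}

For the converse it suffices to take $d=2$, since further components can be left empty. Let $K_0(r,\rho)$ be any kernel satisfying \eqref{eq:K} which depends only on the sizes. With $\xi(x)=(x_1-x_2)/|x|$, $0<\vep<1$ and $\lambda>0$, consider
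\begin{equation}\label{eq:CW}
K(x,y)=K_0(r,\rho)\bigl[1+\vep\tanh\bigl(\lambda\,\xi(x)\xi(y)\bigr)\bigr],\qquad\eta=\tfrac12(\delta_{e_1}+\delta_{e_2}).
\end{equation}
The factor in brackets is analytic, homogeneous of degree zero, and within $\vep$ of $1$.

\begin{theorem}\label{thm:demix}
Let $\gamma>-1$ and $\gamma+2p\ge1$. Consider \eqref{eq:CW} with an initial value that is symmetric under $x_1\leftrightarrow x_2$, for instance $f_0=0$.
\begin{itemize}
\item[(i)] For every $\vep\in(0,1)$ there are $\lambda_0,c>0$ such that, if $\lambda\ge\lambda_0$,
\[
\int|x_1-x_2|\,f_t(dx)\ge c\int|x|\,f_t(dx)\qquad\text{for all }t\ge1 .
\]
\item[(ii)] If $\gamma+2p>1$ and $\vep\lambda\le1$, the solution localizes.
\end{itemize}
\end{theorem}

Since $f_t$ stays symmetric, (i) excludes concentration along any ray, even one that moves with time. For $\gamma+2p>1$, and in particular for the free molecular kernel, there is thus a phase transition in $\lambda$. The proof rests on the following growth law, which is of interest already for $d=1$.

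\begin{theorem}\label{thm:growth}
Assume \eqref{eq:K} with $\gamma>-1$. Every injection solution satisfies
\begin{equation}\label{eq:mom}
M_k(t)\asymp t\,s(t)^{k-1},\qquad s(t)=t^{2/(1-\gamma)},\qquad\text{for }t\ge1,\ k>\tfrac{1+\gamma}2 .
\end{equation}
If $\gamma+2p\ge1$, then also
\begin{equation}\label{eq:clock}
\int_0^tM_{1+\mu}(t')\,dt'\le Cs(t)^{1-\nu}\qquad\text{for }t\ge1 .
\end{equation}
\end{theorem}

Above the threshold, localization is restored if all large clusters have the same preferences among the injected ones. This is the case for \eqref{eq:fm}, with $a=V^{2/3}$ and $b=m^{-1/2}$ below.

\begin{theorem}\label{thm:fm}
Assume \eqref{eq:K} with $\gamma>-1$ and $\gamma+2p>1$. Suppose that $K(x,y)/(a(x)b(y))\to1$ as $|x|\to\infty$, uniformly for $y\in\operatorname{supp}\eta$, where $a>0$ is $C^1$ and homogeneous of degree $\nu$.
\begin{itemize}
\item[(i)] Every injection solution localizes.
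\item[(ii)] Suppose also that $K$ is homogeneous. Let $F^T_t$ be the image of $\frac{s(T)}Tf_{Tt}$ under $x\mapsto|x|/s(T)$. Every sequence $T\to\infty$ has a subsequence along which $F_t^T\to F_t$ vaguely on $(0,\infty)$ for all $t>0$. The limit has mass $\int rF_t=|J|t$ and is a weak solution of
\begin{equation}\label{eq:limit}
\partial_tF+|J|\,\frac{\partial_r(r^\nu F)}{\int\rho^\nu F(d\rho)}=\mathbb K[F],
\end{equation}
where $\mathbb K$ is the one-component coagulation operator with kernel $K(r\theta_0,\rho\theta_0)$.
\end{itemize}
\end{theorem}

Equation \eqref{eq:limit} is the one obtained formally in \cite{CFFV}.

\begin{remark}
We do not prove that $F$ is unique or self-similar, or that the transition in Theorem \ref{thm:demix} occurs at a single value of $\lambda$. The range $\gamma\le-1$, $\gamma+2p\ge1$ is not treated.
\end{remark}

We turn to the two questions of \cite{Loc} on stationary solutions.

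\begin{theorem}\label{thm:aniso}
Suppose that for some $C_0$ and all $x,x',y,y'\in X$,
\begin{equation}\label{eq:Pt}
K(x,x')K(y,y')\le C_0\bigl[K(x,y)K(x',y')+K(x,y')K(x',y)\bigr].
\end{equation}
Then every stationary injection solution satisfies
\begin{equation}\label{eq:fluxloc}
\lim_{R\to\infty}\iint\norm{\theta-\theta_0}\,\Pi_R(dx,dy)=0 .
\end{equation}
Without \eqref{eq:Pt}, the conclusion can fail for a bounded and strictly positive kernel.
\end{theorem}

\begin{remark}
The Ptolemy inequality \eqref{eq:Pt} holds whenever $K\asymp a(x)b(y)+a(y)b(x)$ with \emph{arbitrary} positive functions $a,b$, as one sees by expanding both sides. This covers \eqref{eq:K} with $\gamma+2p\ge0$, and also Brownian kernels whose exponents depend on the composition. In this generality localization must be measured by the flux. Indeed, for any weight $w>0$, replacing $(K,f)$ by $(w(x)w(y)K,\,f/w)$ preserves the equation, \eqref{eq:Pt} and $\Pi_R$, but changes the number of clusters in each direction at will.
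\end{remark}

\begin{theorem}\label{thm:nonuniq}
For $d=2$ and the monomer source $\eta=3\delta_{e_1}+4\delta_{e_2}$, there is a smooth kernel $K\ge1$, equal to $1$ outside a compact set, with at least three stationary injection solutions. The same is true for $d=1$ and $\eta=3\delta_{10}+4\delta_{11}$.
\end{theorem}

\section{Technical tools}\label{sec:tools}

In Sections \ref{sec:tools}--\ref{sec:nonlocal}, $f$ is an injection solution and \eqref{eq:K} holds.

\subsection{Balance identities}

For a bounded function $w$ of the size, \eqref{eq:weak} and symmetrization give
\begin{align}
\frac d{dt}\int w\,x\,f&=\int w\,x\,\eta+\iint K\,[w(r+\rho)-w(r)]\,x\,ff,\label{eq:id1}\\
\frac d{dt}\int w\,r\norm u^2f&=\int w\,r\norm u^2\eta+\iint K\,[w(r+\rho)-w(r)]\,r\norm u^2ff\nonumber\\
&\qquad-\frac12\iint K\,w(r+\rho)\frac{r\rho}{r+\rho}\norm{u-v}^2ff.\label{eq:id2}
\end{align}
The second is the dissipation identity of \cite{Loc}. It comes from
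\[
\frac{\norm{ru+\rho v}^2}{r+\rho}=r\norm u^2+\rho\norm v^2-\frac{r\rho}{r+\rho}\norm{u-v}^2 .
\]
We often use the following cutoff and the associated exit rate:
\[
\psi_R(r)=\min\bigl(1,(2-r/R)_+\bigr),\qquad\omega_R(x)=\int K\,[\psi_R(r)-\psi_R(r+\rho)]\,f(dy)\ge0 .
\]

\subsection{Growth bounds}

The first bound is a time-dependent version of the stationary upper bound of \cite{Stat}.

\begin{lemma}\label{lem:up}
For all $t\ge0$ and $R>0$,
\[
\int_{\{r\le R\}}r^kf\le CR^{k-1+\alpha}\ \ \text{if }k>1-\alpha,\qquad\int_{\{r\ge R\}}r^kf\le CR^{k-1+\alpha}\ \ \text{if }k<1-\alpha .
\]
The constants are locally uniform in $k\ne1-\alpha$.
\end{lemma}

\begin{proof}
By dyadic summation it suffices to treat $k=1$ and $R\ge1$. Let $w=(1-(r/R)^\alpha)_+$ and $\Psi=\int wrf=\sum_{j\ge0}\Psi_j$, where $\Psi_j$ is the contribution of the shell $2^{-j-1}R<r\le2^{-j}R$. If $r$ and $\rho$ both lie in this shell, then $w(r)-w(r+\rho)\ge c2^{-j\alpha}w(r)$ and $K\ge c(2^{-j}R)^{-2\alpha}\rho$. By \eqref{eq:id1} and the Cauchy--Schwarz inequality,
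\[
\dot\Psi\le|J|-cR^{-2\alpha}\sum_j2^{j\alpha}\Psi_j^2\le|J|-cR^{-2\alpha}\Psi^2 .
\]
Since $\Psi(0)\le M_1(0)$, we get $\Psi\le CR^\alpha$. Finally, $w\ge c$ for $r\le R/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For \eqref{eq:mom} it is enough to prove the upper bound for arbitrarily large $k$. Splitting the integral at $r=s$ and using Lemma \ref{lem:up} then gives it for all $k>1-\alpha$. These bounds show that half of the mass lies in $[\delta s,s/\delta]$ for some fixed $\delta>0$, which gives the lower bounds. For $k>1$ we have
\begin{equation}\label{eq:Dk}
K\,\Delta(r^k)\asymp r^{k-1+\nu}\rho^{1+\mu}\qquad(\rho\le r).
\end{equation}
If $\beta>0$, Lemma \ref{lem:up} gives $\int_{\{\rho\le r\}}\rho^{1+\mu}f\le Cr^\beta$, so $\dot M_k\le C+CM_{k-\alpha}$. By induction $M_{1+j\alpha}\le C(1+t)^{1+j}$, as required.

Now let $\beta\le0$. Since $\gamma>-1$, we have
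\begin{equation}\label{eq:range}
0<\alpha<1,\qquad0<\nu<1,\qquad-2<\mu<0 .
\end{equation}
Define $\ell(t)$ by $\ell^{1-\nu}=1+\int_0^tM_{1+\mu}$.

\emph{Step 1: $\ell$ controls the moments.} Let $k\ge2$ and $\vartheta=(1-\nu)/(k-1)$. By \eqref{eq:Dk} and H\"older's inequality,
\[
\dot M_k\le C+C(1+t)^\vartheta M_k^{1-\vartheta}M_{1+\mu}.
\]
A large multiple of $(1+t)\ell^{k-1}$ is a strict supersolution, so
\begin{equation}\label{eq:Ml}
M_k\le C(1+t)\ell^{k-1}.
\end{equation}
Both \eqref{eq:mom} and \eqref{eq:clock} will therefore follow from $\ell\le Cs$.

\emph{Step 2: the number of clusters of size $\ell$ decreases slowly.} Let $\chi(0)=0$ and $\chi'(z)=z^2(z_0-z)_+^2$, with $z_0\le1$ to be chosen. Then $\chi(z)\le\min(z,1)^3$. Put $N(t)=\int\chi(r/\ell)f$. We claim that for $t\ge1$,
\begin{equation}\label{eq:N}
N\le Ct/\ell,\qquad\dot N\ge-Ct^2\ell^{\gamma-2}.
\end{equation}
The first bound is clear. For the second, write $z=r/\ell$ and $w=\rho/\ell$, so that $\dot\ell/\ell=\frac{\ell^\gamma}{1-\nu}\int w^{1+\mu}f(dy)$. Dropping the source, we get $\dot N\ge\frac12\ell^\gamma\iint\mathcal E\,ff$ with
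\[
\mathcal E=\ell^{-\gamma}K\,[\chi(z+w)-\chi(z)-\chi(w)]-\frac{w^{1+\mu}z\chi'(z)+z^{1+\mu}w\chi'(w)}{1-\nu}.
\]
It suffices to show that $\mathcal E\ge-Czw$ for $w\le z$. By \eqref{eq:range},
\[
\ell^{-\gamma}K\chi(w)\le Czw\cdot w^{\gamma-2}\min(w,1)^3\le Czw,\qquad z^{1+\mu}w\chi'(w)\le zw\cdot w^{\mu+2}\cf{w\le1}\le zw .
\]
It remains to treat $w^{1+\mu}z\chi'(z)$, which vanishes unless $z<z_0$. If $w>(z_0-z)/2$, then $\chi'(z)\le4w^2$ and this term is at most $4zw$. Otherwise $\chi(z+w)-\chi(z)\ge w\chi'(z)/4$, and hence
\[
\ell^{-\gamma}K\,[\chi(z+w)-\chi(z)]\ge c\,z_0^{\nu-1}\,w^{1+\mu}z\chi'(z),
\]
with $c$ independent of $z_0$. Choosing $z_0$ so that $cz_0^{\nu-1}\ge1/(1-\nu)$ proves \eqref{eq:N}.

\emph{Step 3: a lower bound for $N$.} We claim that
\begin{equation}\label{eq:Nlow}
N(t)\ge ct/\ell(t)\qquad\text{whenever }t\ge1\text{ and }\ell(t/2)\le\ell(t)/2 .
\end{equation}
By \eqref{eq:Dk} and $\mu<0$, we have $\dot M_{2-\nu}\ge cM_1M_{1+\mu}$. Integrating over $[t/2,t]$ gives $M_{2-\nu}(t)\ge ct\ell^{1-\nu}$. Sizes below $\delta\ell$ contribute at most $C\delta^{1-\nu}t\ell^{1-\nu}$ to this moment. By \eqref{eq:Ml}, sizes above $\ell/\delta$ contribute at most $C\delta^\nu t\ell^{1-\nu}$. So for a fixed small $\delta$ the set $\{\delta\ell\le r\le\ell/\delta\}$ has $f_t$-measure at least $ct/\ell$, and \eqref{eq:Nlow} follows.

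\emph{Step 4: conclusion.} Let $\Lambda>\sup_{[1,2]}\ell/s$ be large, and suppose that $\ell(t)>2\Lambda s(t)$ for some $t\ge1$. Let $t_0$ be the last time before $t$ at which $\ell=\Lambda s$, and let $t_1$ be the first time after $t_0$ at which $\ell=2\Lambda s$. Then
\[
\ell(t_1/2)\le\max\bigl(\Lambda s(t_0),\,2\Lambda s(t_1/2)\bigr)\le\ell(t_1)/2 ,
\]
and $\ell\ge\Lambda s$ on $[t_1,t]$. Note that $t^2s^{\gamma-2}=t^{-1/\alpha}$ is integrable at infinity. Thus \eqref{eq:N} and \eqref{eq:Nlow} give
\[
N(t)\ge\bigl(c\Lambda^{-1}-C\Lambda^{\gamma-2}\bigr)t_1^{1-1/\alpha}\ge\frac c{2\Lambda}\,\frac t{s(t)},
\]
provided $\Lambda$ was fixed large enough. Since $N\le Ct/\ell$, we conclude that $\ell(t)\le C\Lambda s(t)$.
\end{proof}

\section{Localization properties for $\gamma+2p<1$}\label{sec:local}

In this section $\beta>0$. We first estimate the exit rates and the mass $m_R=\int\psi_R\,rf$.

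\begin{lemma}
There is $B\ge1$ such that, for all $R\ge L$,
\begin{align}
\omega_R(x)&\le Cr^\mu R^{-\beta}\cf{r\le2R},\qquad m_R\ge c\min(t,R^\alpha),\label{eq:om1}\\
\omega_R(x)&\ge cR^{-\alpha}\psi_R(r)\qquad\text{if }r\ge R/8\text{ and }t\ge(BR)^\alpha.\label{eq:om2}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:up} throughout. The rate vanishes for $r>2R$. Partners with $\rho\ge R/2$ contribute at most $Cr^\mu R^{-\beta}$ to it. Partners with $\rho\le\delta R$, where $\delta\le\frac12$, contribute only if $r\ge R/2$, and then at most
\[
CR^{\nu-1}\int_{\{\rho\le\delta R\}}\rho^{1+\mu}f\le C\delta^\beta R^{-\alpha}.
\]
With $\delta=\frac12$ this proves the first bound.

Next, $\dot m_R=|J|-\int\omega_R\,rf$. By the above, the pairs with $r\le\delta R$ or $\rho\le\delta R$ contribute at most $C\delta^\beta$ to the last integral. The other pairs contribute at most $C_\delta R^{-\alpha}m_R$. For small $\delta$ we get $\dot m_R\ge|J|/2-CR^{-\alpha}m_R$, which proves the second bound.

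For large $B$ and $t\ge(BR)^\alpha$, the mass in $\{2R\le\rho\le2BR\}$ is at least $m_{BR}-CR^\alpha\ge R^\alpha$. Collisions with these clusters give \eqref{eq:om2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The dissipation in \eqref{eq:id2} only compares clusters present at the same time, and their common direction could drift or oscillate. We therefore combine it with a second functional, which controls the mean direction below each scale.

Fix $S\ge2L$ and let $t\ge t_S=(4BS)^\alpha$. Let $0<\kappa\le\kappa_0=\frac12\min(\alpha,\beta,1)$. Constants are independent of $\kappa$ until it is fixed. Put
\[
I=\int\psi_{4S}\,r^{1+\kappa-\alpha}\norm u^2f,\qquad D=\iint_{\{\rho\le r\le2S\}}r^{\nu+\kappa}\rho^{1+\mu}\norm{u-v}^2ff .
\]
Let $I_1$ and $I_2$ be the parts of $I$ with $L\le r\le S/2$ and with $r>S/2$. Then $I\le C+I_1+I_2$.

\emph{Step 1: a weighted variance.} Let $w=\min(r,S)^\kappa\psi_{4S}(r)$ and $Y=\int wr\norm u^2f$. We have
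\[
w(r+\rho)-w(r)\le\cf{r\le S}\,r^\kappa\bigl[(1+\rho/r)^\kappa-1\bigr]-\min(r,S)^\kappa\bigl[\psi_{4S}(r)-\psi_{4S}(r+\rho)\bigr].
\]
By convexity in $\kappa$, the first bracket is at most $\frac\kappa{\kappa_0}\min\bigl(\rho/r,(\rho/r)^{\kappa_0}\bigr)$. By Lemma \ref{lem:up}, its integral against $Kf(dy)$ is at most $C\kappa r^{-\alpha}$. Hence \eqref{eq:id2} and \eqref{eq:om2} give
\begin{equation}\label{eq:Y}
\dot Y\le C+C\kappa I-cI_2-cD .
\end{equation}

\emph{Step 2: the mean direction.} For $L\le R\le S$ let $\bar u_R=m_R^{-1}\int\psi_R\,ru\,f$ and $Q_R=m_R\norm{\bar u_R}^2$. Since $\int ru\,\eta=0$, identity \eqref{eq:id1} gives $\frac d{dt}(m_R\bar u_R)=-\int\omega_R\,ru\,f$. Therefore
\[
\dot Q_R=-|J|\norm{\bar u_R}^2-\int\omega_R\,r\norm u^2f+\int\omega_R\,r\norm{u-\bar u_R}^2f .
\]
By Jensen's inequality, $\norm{u-\bar u_R}^2\le m_R^{-1}\int\psi_R(\rho)\rho\norm{u-v}^2f(dy)$. With \eqref{eq:om1} and \eqref{eq:om2} we obtain
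\[
\dot Q_R\le-cR^{-\alpha}\int_{\{R/2\le r\le R\}}r\norm u^2f+CR^{\nu-1}\iint_{\{r,\rho\le2R\}}r^{1+\mu}\rho\norm{u-v}^2ff .
\]
Thus $Q=\int_L^SQ_RR^{\kappa-1}dR$ satisfies
\[
\dot Q\le-cI_1+C\iint_{\{r,\rho\le2S\}}\max(r,\rho)^{\nu-1+\kappa}\,r^{1+\mu}\rho\,\norm{u-v}^2ff .
\]
The region $\rho\ge\delta r$ contributes at most $C_\delta D$. In the region $\rho<\delta r$ the weight equals $r^{\gamma+\kappa}\rho$. There we use $\norm{u-v}^2\le2\norm u^2+2\norm v^2$ together with
\[
\int_{\{\rho<\delta r\}}\rho\,f(dy)\le C(\delta r)^\alpha,\qquad\int_{\{r>\rho/\delta\}}r^{\gamma+\kappa}f(dx)\le C(\rho/\delta)^{\kappa-\alpha}.
\]
This region therefore contributes at most $C\delta^{\alpha/2}I$. Fixing $\delta$ small, we find
\begin{equation}\label{eq:Q}
\dot Q\le-cI+C(1+I_2+D).
\end{equation}

\emph{Step 3: a closed inequality.} Let $\mathcal L=Q+B'Y$. We fix first $B'$ large and then $\kappa$ small, so that \eqref{eq:Y} and \eqref{eq:Q} give $\dot{\mathcal L}\le C-cI$. We have $Y\le CS^\alpha I$ and $Q_R\le\int\psi_R\,r\norm u^2f\le CR^{\alpha-\kappa}I$, so $\mathcal L\le CS^\alpha I$. Also $\mathcal L\le CS^{\alpha+\kappa}$ at all positive times, by Lemma \ref{lem:up}. Gr\"onwall's lemma yields
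\[
Y(t)\le CS^\alpha+CS^{\alpha+\kappa}e^{-ct/S^\alpha}\qquad\text{for all }t>0 .
\]
Let $W(S,t)=\int_{\{r\le S\}}r\norm u^2f_t$. Splitting at $r=\sqrt S$ gives $W\le CS^{\alpha/2}+S^{-\kappa/2}Y$. Hence, for every $\kappa'>0$,
\begin{equation}\label{eq:W}
W(S,t)\le C_{\kappa'}S^{\alpha-\kappa/2}\qquad\text{if }t\ge S^{\alpha+\kappa'} .
\end{equation}
This bound is trivially true for $S<2L$ as well.

\emph{Step 4: the largest sizes.} For $R\ge L$, use \eqref{eq:id2} with $w=1-\psi_R$:
\[
\frac d{dt}\int(1-\psi_R)\,r\norm u^2f\le\int\omega_R\,r\norm u^2f\le CR^{-\beta}\int_{\{r\le2R\}}r^{1+\mu}\norm u^2f .
\]
The right side is always bounded. For $t\ge(2R)^{2\alpha}$ it is at most $CR^{-\kappa/2}$, by \eqref{eq:W} and dyadic summation. Thus $W(\infty,t)\le CR^{2\alpha}+CtR^{-\kappa/2}$. Taking $R=Lt^{1/(4\alpha)}$ gives $W(\infty,t)\le Ct^{1-\kappa_1}$ for $t\ge1$, with some $\kappa_1\in(0,1)$.

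Choose $\kappa'$ with $(\alpha+\kappa')(1-\kappa_1)<\alpha$. We use the last bound if $t\le R^{\alpha+\kappa'}$, and \eqref{eq:W} otherwise. This gives $W(R,t)\le C\min(t,R^\alpha)^{1-\kappa_2}$ with some $\kappa_2>0$. The denominator in the theorem is at least $m_{R/2}\ge c\min(t,R^\alpha)$, and the result follows.
\end{proof}

\section{Demixing and localization for $\gamma+2p\ge1$}\label{sec:nonlocal}

In this section $\beta\le0$ and \eqref{eq:range} holds. The injected clusters that have not yet collided have the distribution
\begin{equation}\label{eq:g}
g_t(dy)=\eta(dy)\int_0^t\exp\Bigl(-\int_{t'}^tA_\tau(y)\,d\tau\Bigr)dt',\qquad A_t(y)=\int K(x,y)f_t(dx).
\end{equation}
It satisfies $\partial_tg=\eta-Ag$, and $g_t\le f_t$ by variation of constants. On the support of $\eta$ we have $A_t\asymp M_\nu$.

\subsection{Demixing}

\begin{proof}[Proof of Theorem \ref{thm:demix}(i)]
By uniqueness, $f_t$ is symmetric. The $\tanh$ term in \eqref{eq:CW} is odd under $y_1\leftrightarrow y_2$, so the size distribution solves the one-component equation with kernel $K_0$. Hence all moments are independent of $\lambda$, and $g_t=n(t)\eta$ with $n$ independent of $\lambda$. Below, $\lambda\ge1$, and constants may depend on $\vep$ but not on $\lambda$. We will count the clusters for which $|x_1-x_2|$ is of order $s$, and show that their number stays of order $t/s$.

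\emph{Step 1: the supply of monomers.} We claim that
\begin{equation}\label{eq:n}
\int_0^tn\asymp s^{1-\nu}=t\,s^\beta\qquad(t\ge1).
\end{equation}
The upper bound follows from $n\le M_{1+\mu}$ and \eqref{eq:clock}. For the lower bound, note that $\int_0^tM_\nu\le Cts^{-\beta}$. This follows from \eqref{eq:mom} if $\beta<0$. If $\beta=0$ it is \eqref{eq:clock}, because then $\nu=1+\mu$. Let $h=s(t)^\beta/2\le\frac12$. For $t'\in[t/2,t]$,
\[
n(t')\ge h\exp\Bigl(-C\int_{t'-h}^{t'}M_\nu\Bigr).
\]
The average of the exponent over $[t/2,t]$ is bounded, so Jensen's inequality gives \eqref{eq:n}.

\emph{Step 2: a test function.} Let $H(\zeta)=1-(1-\zeta^2)_+^3$, so that $H\asymp\min(\zeta^2,1)$. It satisfies
\begin{align}
\bigl|\tfrac12H(\zeta+\zeta')+\tfrac12H(\zeta-\zeta')-H(\zeta)-H(\zeta')\bigr|&\le CH(\zeta)H(\zeta'),\label{eq:H1}\\
H(\zeta+h)-H(\zeta-h)&\ge c\,hH'(\zeta)\qquad(\zeta\ge0,\ 0<h\le\tfrac12).\label{eq:H2}
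\end{align}
For $|\zeta|,|\zeta'|\le\frac12$, the expression in \eqref{eq:H1} is a polynomial which is even in each variable and vanishes on both axes, so it is divisible by $\zeta^2\zeta'^2$. For $|\zeta|\ge\frac12$ it is at most $C\min(\zeta'^2,1)$, since $H$ and $H''$ are bounded. The case $|\zeta'|\ge\frac12$ is symmetric. In \eqref{eq:H2} we may assume $\zeta\le1$. Then $U=1-(\zeta-h)^2\ge\frac12(1-\zeta+h)$, and the left side equals
\[
U^3-(U-4\zeta h)_+^3\ge U^2\min(U,4\zeta h)\ge\tfrac18(1-\zeta)^2\zeta h\ge c\,hH'(\zeta).
\]

\emph{Step 3: reinforcement compensates the growth of the scale.} With $\delta>0$ to be chosen, define
\[
Z(t)^{1-\nu}=2+\delta\int_0^tn,\qquad\zeta=\frac{x_1-x_2}Z,\qquad\zeta'=\frac{y_1-y_2}Z,\qquad G(t)=\int H(\zeta)f .
\]
Then $Z\ge2$, and $Z\asymp s$ for $t\ge1$ by \eqref{eq:n}. We average the collision term over $y_1\leftrightarrow y_2$, use \eqref{eq:H1}, and drop the source:
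\begin{align*}
\dot G\ge{}&-C\iint K_0H(\zeta)H(\zeta')ff-\frac{\dot Z}Z\int|\zeta|H'(|\zeta|)f\\
&+\frac\vep4\iint K_0\tanh\bigl(\lambda|\xi(x)\xi(y)|\bigr)\bigl[H(|\zeta|+|\zeta'|)-H(|\zeta|-|\zeta'|)\bigr]ff .
\end{align*}
The last integrand is non-negative, so we may replace $f(dy)$ by $n\eta(dy)$. By \eqref{eq:H2} with $h=1/Z$, the last term is at least
\[
c_0\,\vep\,n\,Z^{-1}\int r^\nu\min(1,\lambda|\xi(x)|)\,H'(|\zeta|)f ,
\]
where $c_0$ depends only on $K_0$. Only $|\zeta|\le1$ contributes, and always $|\zeta|\le r/Z$. So if $r\le\lambda Z$,
\[
r^\nu\min(1,\lambda|\xi(x)|)=Z^\nu\min\bigl((r/Z)^\nu,\ \lambda|\zeta|(r/Z)^{\nu-1}\bigr)\ge Z^\nu|\zeta| .
\]
Choose $\delta=c_0\vep(1-\nu)$, so that $\dot Z/Z=c_0\vep nZ^{\nu-1}$. The term containing $\dot Z$ is then compensated on $\{r\le\lambda Z\}$. The complement of this set has $f$-measure at most $M_1/(\lambda Z)$. Hence, for $t\ge1$,
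\begin{equation}\label{eq:G}
\dot G\ge-C\int r^\nu H(\zeta)f\int r^\mu H(\zeta)f-\frac C\lambda\,\frac ts\,\frac{\dot Z}Z .
\end{equation}

\emph{Step 4: the remaining loss is superlinear.} Put $q=Gs/t$ and $P=M_{1+\mu}/(ts^\mu)$. Since $H(\zeta)\le Cr/Z$, we have $q\le C$. Let $\vartheta=1/(1-\mu)\in(\frac13,1)$. H\"older's inequality, \eqref{eq:mom} and $H(\zeta)\le3r^2/Z^2$ give
\begin{align*}
\int r^\nu Hf&\le G^{1-\nu/6}M_6^{\nu/6}\le Cts^{\nu-1}q^{1-\nu/6},\\
\int r^\mu Hf&\le G^\vartheta\Bigl(\int r^{\mu-1}Hf\Bigr)^{1-\vartheta}\le Cts^{\mu-1}q^\vartheta P^{1-\vartheta}.
\end{align*}
As $1-\nu/6+\vartheta>7/6$, the product is at most $Cs^{-1}(1+P)q^{7/6}$. Thus \eqref{eq:G} gives
\[
\frac d{dt}\log q\ge\frac{\alpha^{-1}-1}t-Cq^{1/6}\,\frac{1+P}t-\frac C{\lambda q}\,\frac{\dot Z}Z .
\]
By \eqref{eq:clock} and $Z\asymp s$, the integrals of $(1+P)/t$ and of $\dot Z/Z$ over any $[t_1,t_2]\subset[1,\infty)$ are at most $C(1+\log(t_2/t_1))$.

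Let $0<q_0\le n(1)H(1/Z(1))$. This upper limit is independent of $\lambda$ and is at most $q(1)$. Suppose that $q$ reaches $q_0/2$. Then it passes from $q_0$ to $q_0/2$ on some interval $[t_1,t_2]$ on which it stays between these values. Integrating over this interval,
\[
-\log2\ge(\alpha^{-1}-1)\log\frac{t_2}{t_1}-C\Bigl(q_0^{1/6}+\frac1{\lambda q_0}\Bigr)\Bigl(1+\log\frac{t_2}{t_1}\Bigr).
\]
Since $\alpha<1$, this is impossible if we take first $q_0$ small and then $\lambda\ge\lambda_0$ large. So $q\ge q_0/2$ for all $t\ge1$. Finally $H(\zeta)\le3|\zeta|$, whence $\int|x_1-x_2|f\ge ZG/3\ge ct$.
\end{proof}

\subsection{The localized phase}

Now let $\beta<0$. By \eqref{eq:mom}, $A_t\asymp s^{|\beta|}\to\infty$ on the support of $\eta$, so $g_t\le Cs^{-|\beta|}\eta$ for large $t$. With Lemma \ref{lem:up} this gives
\begin{equation}\label{eq:fg}
\iint Kf(dx)g(dy)\le C,\qquad\iint_{\{r\le R\}}Kf(dx)g(dy)\le C(R/s)^{|\beta|}.
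\end{equation}

\begin{lemma}\label{lem:conv}
Let $\Phi\ge0$ be a convex $C^2$ function of $\theta$. Suppose that
\[
\limsup_{t\to\infty}\iint K\rho\,\bigl[\Phi(\theta)+\nabla\Phi(\theta)\cdot(\sigma-\theta)\bigr]f(dx)g(dy)\le0 .
\]
Then $\int r\Phi(\theta)f_t=o(t)$.
\end{lemma}

\begin{proof}
The function $\varphi=r\Phi(\theta)$ satisfies $\Delta\varphi\le0$. For $R>L$ we may therefore keep only the collisions between $g$ and the clusters with $r>R$:
\[
\frac d{dt}\int\varphi\,(f-g)\le\iint_{\{r>R\}}K\,[\varphi(x+y)-\varphi(x)]f(dx)g(dy)+\iint_{\{r\le R\}}K\varphi(y)f(dx)g(dy).
\]
For $\rho\le L$ we have $\varphi(x+y)-\varphi(x)=\rho\,[\Phi(\theta)+\nabla\Phi(\theta)\cdot(\sigma-\theta)]+O(1/r)$. By \eqref{eq:fg}, the upper limit of the right side is at most $C/R$. Since $R$ is arbitrary and $\int\varphi g$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:demix}(ii)]
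Take $\Phi=(|\xi|-\delta)_+^j$ with $\delta\in(0,1)$ and $j\ge3$. The integral in Lemma \ref{lem:conv} equals
\[
n\int K_0(r,1)\bigl[\Phi(\xi)-\Phi'(\xi)\bigl(\xi-\vep\tanh(\lambda\xi)\bigr)\bigr]f .
\]
If $\vep\lambda\le1$, then $\xi-\vep\tanh(\lambda\xi)\ge c_\delta>0$ on $[\delta,1]$. The bracket is thus non-positive for $j\ge1/c_\delta$. It follows that the mass in $\{|\xi|\ge2\delta\}$ is $o(t)$ for every $\delta$, which is \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fm}]
(i) Let $\mathcal A(t)=\int af\asymp s^{|\beta|}$. Bounded sizes contribute a bounded amount to $A_t$ and to $\mathcal A$, so $A_t(y)=b(y)\mathcal A(t)(1+o(1))$ uniformly on $\operatorname{supp}\eta$. For $\rho\le r$ we have $|\Delta a|\le C\rho^\nu$, and $M_\gamma\le C$ by Lemma \ref{lem:up}. Hence $|\dot{\mathcal A}|\le C+CM_\nu M_\gamma\le C\mathcal A$ for $t\ge1$.

In \eqref{eq:g}, the times $t'\le t/2$ give an exponentially small contribution. For the others we substitute $t'=t-\tau/\mathcal A(t)$. The integrand is then at most $e^{-c\tau}$, and it tends to $e^{-b(y)\tau}$ by the bound on $\dot{\mathcal A}$. Therefore $g_t=(1+o(1))\,\eta/(b\mathcal A)$. Together with \eqref{eq:fg}, this shows that
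\begin{equation}\label{eq:prod}
K(x,y)f(dx)g(dy)-\mathcal A^{-1}a(x)f(dx)\,\eta(dy)\to0\quad\text{in total variation.}
\end{equation}
For $\Phi=\norm u^2$, the bracket in Lemma \ref{lem:conv} is $2u\cdot v-\norm u^2$. Since $\int\rho v\,\eta(dy)=0$, the hypothesis of the lemma follows from \eqref{eq:prod}.

(ii) Let $S=s(T)$ and $\varphi\in C_c^2(0,\infty)$, and let $t$ range over a compact interval $[t_1,t_2]\subset(0,\infty)$. For large $T$,
\[
\frac d{dt}\int\varphi F^T_t=\frac S2\iint K\,\Delta\bigl[\varphi(|\cdot|/S)\bigr]f_{Tt}f_{Tt}.
\]
Take $\delta$ with $\operatorname{supp}\varphi\subset(8\delta,\infty)$, and put $R=\delta S$. We split the integral into three parts.

The first part carries the factor $1-\psi_R(\min(r,\rho))$. It is bounded uniformly in $T$, because $T^2S^{\gamma-1}=1$. The rest equals
\[
S\iint_{\{r\ge2R\}}K\psi_R(\rho)\bigl[\varphi((r+\rho)/S)-\varphi(r/S)\bigr]f(dx)f(dy),
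\]
and here we write $f(dy)=g(dy)+(f-g)(dy)$. By \eqref{eq:prod}, the part with $g$ equals
\[
|J|\,\mathcal A^{-1}\int\varphi'(r/S)\,af+o(1).
\]
The part with $f-g$ is bounded by $C\Gamma$, where $\Gamma=\iint_{\{r\ge2R\}}K\rho\,\psi_R(\rho)f(dx)(f-g)(dy)$. In the original time variable, \eqref{eq:id1} and \eqref{eq:fg} give
\[
\frac d{dt}\int\psi_R\,r\,(f-g)\le-\Gamma+\iint_{\{r<2R\}}K\rho\,f(dx)g(dy)\le-\Gamma+C\delta^{|\beta|}
\]
on $[Tt_1,Tt_2]$. By Lemma \ref{lem:up}, $T^{-1}\int_{Tt_1}^{Tt_2}\Gamma\le C\delta^\alpha+C\delta^{|\beta|}$.

Consequently the functions $t\mapsto\int\varphi F^T_t$ are equicontinuous, and a diagonal argument gives a limit $F$. By \eqref{eq:mom} and $\nu>1-\alpha$, the measures $rF_t^T$ and $r^\nu F_t^T$ are tight on $(0,\infty)$. In particular $\int rF_t=|J|t$. Using (i), homogeneity and continuity, we can pass to the limit in the first two parts, with $\theta=\sigma=\theta_0$. Finally, \eqref{eq:clock} and Fatou's lemma give $\int_{t_1}^{t_2}\!\int r^{1+\mu}F_t\,dt<\infty$. So the coagulation integral for $F$ converges absolutely, and letting $\delta\to0$ yields the weak form of \eqref{eq:limit}.
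\end{proof}

\section{Properties of the stationary injection solutions}\label{sec:stat}

\subsection{Anisotropic kernels}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
The stationary version of \eqref{eq:id2} with $w=\psi_R$ gives, as $R\to\infty$,
\[
\iint K\min(r,\rho)\norm{u-v}^2ff<\infty ,
\]
as in \cite{Loc}. The function $RE_R(r)E_R(\rho)$ is bounded by $\min(r,\rho)$ and tends to zero pointwise. Dominated convergence and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:pair}
\iint\norm{u-v}\,d\Pi_R\to0 .
\end{equation}

Let $\pi_R$ be the marginal of the symmetric measure $\Pi_R$. We have $\Delta(E_R\,u)=-w_1u-w_2v$, where $w_1=E_R(r)-\frac r{r+\rho}E_R(r+\rho)$ and $w_2$ is obtained by exchanging $r$ and $\rho$. These weights are non-negative by concavity, and $w_1+w_2=E_R(r)E_R(\rho)$. Testing the equation with $RE_R\,u$ therefore gives
\[
\Bigl\Vert\int u\,d\pi_R-R\int E_R\,u\,\eta\Bigr\Vert\le\iint\norm{u-v}\,d\Pi_R .
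\]
Since $\int ru\,\eta=0$, it follows that $\int u\,d\pi_R\to0$.

Now take four clusters $x,x',y,y'$, with deviations $u,u',v,v'$ from $\theta_0$. Let $\mathsf d$ be the distance between the sets $\{u,u'\}$ and $\{v,v'\}$. By \eqref{eq:Pt} and \eqref{eq:pair},
\[
\int\mathsf d\;\Pi_R(dx,dx')\,\Pi_R(dy,dy')\le2C_0\,\Pi_R(X^2)\iint\norm{u-v}\,d\Pi_R\to0 .
\]
As $\norm{u-v}\le\mathsf d+\norm{u-u'}+\norm{v-v'}$, we obtain $\iint\norm{u-v}\,\pi_R(dx)\pi_R(dy)\to0$. Together with $\int v\,\pi_R(dy)\to0$ and $\pi_R(X)\to|J|$, this proves \eqref{eq:fluxloc}.

For the counterexample let $d=2$, $\eta=\frac12(\delta_{e_1}+\delta_{e_2})$, $z=x_1-x_2$ and $z'=y_1-y_2$. Let $\varsigma(z)=\max(-1,\min(1,z))$ and
\[
K=1+\Bigl(1-\frac1{2(r+\rho)}\Bigr)\varsigma(z)\varsigma(z').
\]
Define $f=\sum n_x\delta_x$ on the integer lattice by the recursion
\[
\sqrt2\,n_x=\eta(\{x\})+\frac12\sum_{y+y'=x}K(y,y')n_yn_{y'} .
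\]
Then $f$ is symmetric, so its size distribution obeys the same recursion with $K=1$. The generating function of that distribution is $\sqrt2(1-\sqrt{1-\tau})$. Hence $\int K(x,y)f(dy)=f(X)=\sqrt2$, and $f$ is a stationary solution. With $\xi=z/r$ as before,
\[
-\Delta(E_R|\xi|)=w_1|\xi(x)|+w_2|\xi(y)|+\frac{E_R(r+\rho)}{r+\rho}\bigl(|z|+|z'|-|z+z'|\bigr).
\]
The last term vanishes unless $zz'<0$, and on the lattice its product with $RK$ is at most $\frac12$. Testing with $RE_R|\xi|$ gives $RE_R(1)\le2\int|\xi|\,d\pi_R+\frac12$. So $\liminf\int|\xi|\,d\pi_R\ge\frac14$, and \eqref{eq:fluxloc} fails.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
On the lattice let $K=1$, except for the following five pairs and their transposes:
\[
K(e_1,e_1)=\Lambda,\qquad K(e_1,e_2)=\Lambda^2,\qquad K((2,j),e_2)=\Lambda^4\quad(j=0,1,2).
\]
Here $\Lambda$ is large. Adding smooth bumps to the constant $1$ extends $K$ to a kernel as in the statement.

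We prescribe the monomer concentrations and compute the source. For $\tau>0$ put $n_{10}=1$, $n_{01}=\tau$ and $N=(\Lambda+2\Lambda^2\tau+\tau^2)^{1/2}$. For $|x|\ge2$ define recursively
\begin{equation}\label{eq:rec}
\bigl[N+K(x,e_1)+\tau K(x,e_2)\bigr]n_x=\frac12\sum_{y+y'=x}K(y,y')n_yn_{y'} .
\end{equation}
Let $N_j=\sum_{2\le|x|\le j}n_x$, and sum \eqref{eq:rec} over $2\le|x|\le j$. Pairs of monomers contribute $N^2/2$ to the right side. Pairs with exactly one monomer are dominated by the corresponding terms on the left. Hence $NN_j\le\frac12N^2+\frac12N_{j-1}^2$, and $N_j\le N$ by induction. Summing over all $|x|\ge2$ now gives $NN_\infty=\frac12N^2+\frac12N_\infty^2$, that is, $N_\infty=N$. Thus $\sum n_x\delta_x$ is a stationary injection solution for the source $\eta_1\delta_{e_1}+\eta_2\delta_{e_2}$, where
\[
\eta_1=\Lambda+\Lambda^2\tau+N,\qquad\eta_2=\tau(\Lambda^2+\tau+N)+(\Lambda^4-1)\tau\,(n_{20}+n_{21}+n_{22}).
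\]

The ratio $\eta_2/\eta_1$ is continuous in $\tau$. It tends to $0$ as $\tau\to0$ and to $\infty$ as $\tau\to\infty$. With $\Gamma=N+1+\Lambda^4\tau$, the recursion gives $n_{11}\le\Lambda^2\tau/N$ and
\[
\Gamma n_{20}=\frac\Lambda2,\qquad\Gamma n_{21}=\Lambda^4\tau n_{20}+n_{11},\qquad\Gamma n_{22}=\Lambda^4\tau n_{21}+n_{12}+n_{20}n_{02}+\frac12n_{11}^2 .
\]
We evaluate the ratio at two points as $\Lambda\to\infty$.
\begin{itemize}
\item At $\tau=\Lambda^{-2}$ we have $\eta_1\sim\Lambda$ and $\Gamma\sim\Lambda^4\tau$. Each of the three quantities $\Gamma n_{2j}$ is at least $(\frac12-o(1))\Lambda$. So $\eta_2/\eta_1\ge\frac32-o(1)$.
\item At $\tau=1$ we have $\eta_1\sim\Lambda^2$, $n_{11}\le\Lambda/\sqrt2$ and $n_{12},n_{02}\le N=O(\Lambda)$. Hence $\Gamma n_{20}$ and $\Gamma n_{21}$ are $O(\Lambda)$, while $\Gamma n_{22}\le\frac14\Lambda^2+O(\Lambda)$. So $\eta_2/\eta_1\le\frac54+o(1)$.
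\end{itemize}
For large $\Lambda$ the ratio therefore equals $\frac43$ at three distinct values of $\tau$. Multiplying each of these solutions by $(3/\eta_1)^{1/2}$ turns its source into $3\delta_{e_1}+4\delta_{e_2}$. The three solutions remain distinct, since $n_{01}/n_{10}=\tau$.

For $d=1$, take the images of these solutions under $(i,j)\mapsto10i+11j$. The exceptional sizes $10,11,20,31,42$ have one preimage each, so the kernel descends to a function of the images. The image measures are then three distinct stationary solutions with source $3\delta_{10}+4\delta_{11}$.
\end{proof}

\end{document}
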